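\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Limits to the joint action of entanglement and symmetrization: absorption rates and exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entanglement can reverse the effect of quantum statistics on light absorption. We study how large the reversal can be for $n$ ground and $m$ excited identical atoms in a state of Schmidt rank $r$, with the recoil treated exactly. Independent atoms have rate $n$. For fermions in arbitrary motional states the rate never exceeds $n+1.1(r-1)$. The attainable bound $n+r-1$ holds for $r\le5$, and for every $r$ if there are no more modes than atoms. For bosons in two modes we obtain the exact minimum rate for all $n$, $m$ and $r$. In any number of modes, absorption by bosons can be excluded only if $r\ge n+1$, and we find all the states at this threshold.
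\end{abstract}

\section{Introduction}

Identical atoms can be correlated for two reasons. Their state must be symmetrized, and it can in addition be a multi-particle superposition. Both kinds of correlation affect the interaction with light. Superpositions lead to superradiant and dark states \cite{dic}, while the exchange of atoms modifies the cooperative decay rates \cite{dam}. For absorption, the two effects were considered separately in \cite{s13} and \cite{s18}.

Their simultaneous action was addressed by Sancho \cite{s20}, who asked for a quantitative understanding of it. He evaluated the absorption by two atoms in a two-term superposition for several choices of the overlaps, and found no common pattern. He also identified entangled states that vanish upon antisymmetrization although Pauli's condition is not met. A later paper refined the model of the recoil \cite{s22}. These works do not say how much a given amount of entanglement can change the rate, or how much is needed for exclusion when there are many atoms.

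Related questions have been studied in quantum information. For two oscillators, the Einstein--Podolsky--Rosen variance has a sharp lower bound in terms of the Schmidt coefficients. It was found by Giedke et al.\ in the symmetric case \cite{gie}, and recently by Adesso in the asymmetric one \cite{ade}. For two finite spins, bounds on collective variances at given Schmidt rank have been obtained numerically or under assumptions on the Schmidt bases \cite{liu,du}. We know of no comparable result for many fermions in many modes.

Here we consider any number of atoms, $n$ of them in the ground state and $m$ excited. We measure the entanglement by the Schmidt rank $r$ between the two groups. Without entanglement, bosons absorb at least as much as independent atoms and fermions at most as much. Entanglement can reverse both tendencies, but on very different scales. For bosons in two modes, the setting in which \cite{s20,s22} discuss exclusion, we derive the exact minimum rate. A superposition of two terms can remove a finite fraction of the absorption of an arbitrarily large sample. For fermions we allow arbitrary motional states, and show that each additional term adds at most $1.1$ single-atom rates, whatever the size of the sample. In two broad regimes we reduce this constant to its optimal value, one.

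We then turn to exclusion. The state that should result from an absorption can vanish upon symmetrization, even for bosons. We determine the least Schmidt rank for which this happens, and classify the states that reach it.

\section{The system}

We consider $N=n+m$ identical two-level atoms, with $n\ge1$ in the ground state $g$ and $m$ in the excited state $e$. They interact with a weak pulse of wave vector ${\bf k}$, short compared with the time scales of motion and decay. In the electric-dipole and rotating-wave approximations an absorption is described by the operator $S_+=\sum_{\rm atoms}e^{i{\bf k}\cdot{\bf x}}|e\rangle\langle g|$.

Let $u_i$ be orthonormal center of mass (CM) states. We denote by $g_i$ the operator that annihilates a ground atom in $u_i$, and by $e_i$ the one that annihilates an excited atom in the recoiled state $e^{i{\bf k}\cdot{\bf x}}u_i$. We call this pair of states mode $i$. The recoiled states are also orthonormal, so that
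\begin{equation}
S_+=\sum_i e_i^\dagger g_i
\end{equation}
includes the recoil exactly. The number $d$ of modes is finite but arbitrary.

Every normalized pure state has a Schmidt decomposition
\begin{equation}
|\Psi\rangle=\sum_{k=0}^{r-1}s_k|G_k\rangle|E_k\rangle,\qquad s_0\ge\dots\ge s_{r-1}>0,
\end{equation}
where the $G_k$ and the $E_k$ are orthonormal states of the ground and excited groups. We put $s_k=0$ for $k\ge r$. In particular, take a superposition of $r$ products of one-atom states, each one either ground or excited. Its (anti)symmetrization has rank at most $r$, for any overlaps.

At first order, the probability of ending with $m+1$ excited atoms, summed over the final CM states, is proportional to $R=\|S_+\Psi\|^2$. We call $R$ the absorption rate. It equals one for a single atom. The (anti)commutation relations give
\begin{equation}
R=n\pm\langle K\rangle,\qquad K=\sum_{i,j}g_i^\dagger g_j\,e_j^\dagger e_i,
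\label{eq:rate}
\end{equation}
with the plus sign for bosons and the minus sign for fermions. The exchange operator $K$ keeps its form under unitary changes of the modes. Stimulated emission has rate $m\pm\langle K\rangle$, so our results also apply to it. The net attenuation of the beam is always $n-m$. To measure $R$ one should therefore count the excited atoms after the pulse.

Some elementary facts show where the joint effects are to be found. For $m=0$ we have $K=0$ and the sum rule $R=n$. The variations reported in \cite{s20,s22} for $n=2$, $m=0$ rely on phenomenological values for the scalar products of the recoiled states. They are absent from the total rate when the recoil is unitary. The exchange must take place between a ground atom and an excited one, and from now on we assume $m\ge1$.

For $r=1$, $\langle K\rangle$ is the trace of the product of the one-particle density matrices of the two groups, and is not negative. This gives Bose enhancement and Pauli blocking. Their extreme values are $n(m+1)$ and $\max(0,n-m)$. Both are reached without entanglement, by a single-mode condensate and by nested Slater determinants respectively. What depends on $r$ is the minimum rate for bosons and the maximum rate for fermions.

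Our bounds that involve only $r$ extend to mixtures of states of rank at most $r$, that is, to Schmidt number at most $r$ \cite{ter}. Those valid for every $d$ also hold with infinitely many modes, because $K$ is bounded and a projection on the first $d$ modes does not increase the rank.

\section{Absorption probabilities for bosons}

In this section we take $d=2$. We can suppose $n\le m$. In the opposite case the symmetry of $K$ shows that it is enough to interchange the two groups and add $n-m$ to the rate.

The operator $\Delta=g_1e_2-g_2e_1$ obeys $\Delta^\dagger\Delta=nm-K$, so that
\begin{equation}
R=n(m+1)-\|\Delta\Psi\|^2 .
\label{eq:delta}
\end{equation}
We write $s_k^2=p_kq_k$, where $p$ and $q$ are non-increasing sequences, positive for $k<r$ and zero afterwards. They will be chosen below. With $e_1'=e_2$ and $e_2'=-e_1$,
\begin{equation}
\Delta\Psi=\sum_{k,j}\big(\sqrt{p_k}\,g_jG_k\big)\otimes\big(\sqrt{q_k}\,e_j'E_k\big).
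\end{equation}
Let $A$ and $B$ be the Gram matrices of the first and second factors, and $\lambda_0\ge\lambda_1\ge\dots$ their eigenvalues. The states of $n-1$ ground atoms form a space of dimension $n$, so $A$ has rank at most $n$. Von Neumann's trace inequality \cite{bha} gives
\begin{equation}
\|\Delta\Psi\|^2=\Tr(AB^T)\le\sum_{i=0}^{n-1}\lambda_i(A)\lambda_i(B).
\label{eq:vn}
\end{equation}

We bound these eigenvalues by a majorization argument. Abreu has used an argument of this type for the channel that adds one particle \cite{abr}. The non-zero eigenvalues of $A$ are those of
\begin{equation}
\sum_{k=1}^{r}(p_{k-1}-p_k)T_k,\qquad T_k=\sum_{j=1}^2\sum_{l<k}g_j|G_l\rangle\langle G_l|g_j^\dagger .
\end{equation}
We have $0\le T_k\le\sum_jg_jg_j^\dagger=n+1$ and $\Tr T_k=nk$. Hence the $l$ largest eigenvalues of $T_k$ add up to at most $\min\{l(n+1),nk\}$. These numbers are the partial sums of the non-increasing sequence
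\[
(\underbrace{n+1,\dots,n+1}_{k-1},\;n+1-k,\;0,\dots).
\]
The sum of the $l$ largest eigenvalues is subadditive \cite{bha}. Therefore the partial sums of the $\lambda_i(A)$ are bounded by those of the non-increasing sequence
\[
t_i=(n-i)p_i+(i+1)p_{i+1}.
\]
The same holds for $B$ and $t_i'=(m-i)q_i+(i+1)q_{i+1}$. Two summations by parts in Eq.~(\ref{eq:vn}) then give $\|\Delta\Psi\|^2\le\sum_{i<n}t_it_i'$.

We insert this in Eq.~(\ref{eq:delta}), and use $\sum s_i^2=1$ together with the identity
\begin{equation}
n(m+1)-(n-i)(m-i)-i^2=(i+1)(n-i)+i(m-i+1)\equiv c_i .
\end{equation}
With $\alpha_i=\sqrt{n-i}\,s_i$ and $\beta_i=\sqrt{m-i}\,s_{i+1}$, the result is
\begin{equation}
R\ge\sum_{i=0}^{n-1}(i+1)\Big[\alpha_i^2+\beta_i^2-(n-i)p_iq_{i+1}-(m-i)p_{i+1}q_i\Big].
\end{equation}
For $i\ge r-1$ the bracket equals $\alpha_i^2$, and $\beta_i=0$. For $i<r-1$ it equals $\alpha_i^2+\beta_i^2-\theta_i\alpha_i^2-\beta_i^2/\theta_i$, where $\theta_i=q_{i+1}/q_i$.

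We now choose $q_0=1$ and $\theta_i=\min\{1,\beta_i/\alpha_i\}$. Since $n\le m$, we have $s_{i+1}/s_i\le\theta_i\le1$. Thus both $q$ and $p$ are non-increasing, as required. Writing $x_+=\max(x,0)$, we obtain for every state
\begin{equation}
R\ge\sum_{i=0}^{n-1}(i+1)\big(\sqrt{n-i}\,s_i-\sqrt{m-i}\,s_{i+1}\big)_+^2 .
\label{eq:schmidt}
\end{equation}
The Schmidt vectors have disappeared. After division by $m$, the limit $n,m\to\infty$ at fixed $n/m$ gives the oscillator inequality of \cite{ade}.

It remains to minimize at fixed rank $r\le n$. Let $R_r$ be the minimum of
\begin{equation}
Q(x)=\sum_{i=0}^{r-1}(i+1)\big(\sqrt{n-i}\,x_i-\sqrt{m-i}\,x_{i+1}\big)^2
\end{equation}
over real unit vectors $(x_0,\dots,x_{r-1})$, with $x_r=0$. It is positive, since $Q(x)=0$ forces $x=0$. Given the $s_i$, define downwards from $x_r=0$
\[
x_i=\max\Big\{s_i,\ \sqrt{(m-i)/(n-i)}\;x_{i+1}\Big\}.
\]
Then $x_i\ge s_i$, and
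\[
\sqrt{n-i}\,x_i-\sqrt{m-i}\,x_{i+1}=\big(\alpha_i-\sqrt{m-i}\,x_{i+1}\big)_+\le(\alpha_i-\beta_i)_+ .
\]
Consequently $R\ge Q(x)\ge R_r\|x\|^2\ge R_r$. Conversely, for any real unit vector $x$ consider the state, written in occupation numbers,
\begin{equation}
|\Psi\rangle=\sum_{i=0}^{r-1}(-1)^ix_i\,|n-i,i\rangle_g\,|i,m-i\rangle_e .
\label{eq:opt}
\end{equation}
The coefficient of $|n-i-1,i\rangle_g|i+1,m-i\rangle_e$ in $S_+\Psi$ is $(-1)^i\sqrt{i+1}\,(\sqrt{n-i}\,x_i-\sqrt{m-i}\,x_{i+1})$, so its rate is $Q(x)$. We conclude that
\begin{equation}
\min_{{\rm rank}\,\Psi\le r}R=R_r\qquad(\text{bosons},\ d=2,\ r\le n\le m).
\label{eq:bos}
\end{equation}

The matrix of $Q$ is tridiagonal. Thus $R_r$ is the smallest zero of the polynomial $\pi_r$ defined by $\pi_{-1}=0$, $\pi_0=1$ and
\begin{equation}
\pi_{i+1}(\lambda)=(\lambda-c_i)\pi_i(\lambda)-i^2(n-i+1)(m-i+1)\pi_{i-1}(\lambda).
\label{eq:hahn}
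\end{equation}
These are the monic dual Hahn polynomials with parameters $(0,m-n,n)$ \cite{koe}. For the largest possible rank, $r=n+1$, the minimum is zero, as we shall see in Section 6.

\section{Absorption probabilities for fermions}

For fermions we place no restriction on $d$. Two upper bounds are immediate. One is Dicke's value $n(m+1)$. The other is $rn$, which follows from the triangle inequality because each term of the Schmidt decomposition has rate at most $n$. We shall show that the dependence on $r$ is in fact additive.

The method is to test an eigenvalue equation against the closest Slater determinant. Its first-order property is the Brueckner condition of quantum chemistry \cite{kut}. The use of such a maximizer to bound eigenvalues follows the idea of argmax rounding, developed by Jeronimo, Wu and Xu for de Finetti theorems \cite{jer}.

Let $\Phi\ne0$ be a joint state of some fermions, with annihilation operators $f_i$, and an auxiliary system. Choose a normalized determinant $D$ that maximizes the norm of the auxiliary vector $v=\langle D|\Phi\rangle$. We label its occupied modes by $i$ and its empty ones by $a$. For a matrix $z$ put $Z=\sum z_{ai}f_a^\dagger f_i$, and let $|z|$ be its Hilbert--Schmidt norm. The vector $e^{tZ}D$ is again a determinant \cite{tho}, with squared norm $\det(1+|t|^2z^\dagger z)$. Hence, for complex $t$,
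\[
\big\|\langle e^{tZ}D|\Phi\rangle\big\|^2\le\|v\|^2\big(1+|t|^2|z|^2+O(|t|^4)\big).
\]
The phase of $t$ is arbitrary. With $v_1=\langle ZD|\Phi\rangle$ and $v_2=\langle Z^2D|\Phi\rangle$, the first two orders give
\begin{equation}
\langle v|v_1\rangle=0,\qquad \|v_1\|^2+|\langle v|v_2\rangle|\le|z|^2\|v\|^2 .
\label{eq:closest}
\end{equation}
If there is no auxiliary system and we scale $\Phi$ so that $v=1$, it follows that
\begin{equation}
\langle ZD|\Phi\rangle=0,\qquad|\langle ZZ'D|\Phi\rangle|\le|z|\,|z'| .
\label{eq:scalar}
\end{equation}
For the last inequality, take $|z|=|z'|=1$ and use $4ZZ'=(Z+Z')^2-(Z-Z')^2$.

Our first application concerns the transfer of fermions into a set of modes. Let $P$ be a one-particle projector and $N_P$ the number of fermions in its range. Let $A_1,\dots,A_\nu$ be matrices that are orthonormal in the Hilbert--Schmidt product and satisfy $A_l=PA_l(1-P)$. Put $B_l=\sum(A_l)_{ij}f_i^\dagger f_j$.

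Take for $\Phi$ an eigenvector of $H=\sum_lB_l^\dagger B_l-N_P$ with eigenvalue $\varepsilon$, scaled so that $\langle D|\Phi\rangle=1$. Let $\Pi$ project on the modes occupied in $D$, and put $z_l=(1-\Pi)A_l\Pi$ and $z_l'=(1-\Pi)A_l^\dagger\Pi$. Up to single excitations of $D$,
\[
B_l^\dagger B_lD=\big(|\Tr\Pi A_l|^2+|z_l|^2\big)D+Z_l'Z_lD,\qquad N_PD=(\Tr\Pi P)D .
\]
By Eq.~(\ref{eq:scalar}),
\[
\varepsilon=\langle HD|\Phi\rangle\le\sum_l|\Tr\Pi A_l|^2-\Tr\Pi P+\sum_l\big(|z_l|^2+|z_l||z_l'|\big).
\]
Since $A_l=PA_l$, Bessel's inequality bounds the first sum by $|\Pi P|^2=\Tr\Pi P$. Moreover $|z_l|^2+|z_l'|^2\le1$, and the maximum of $x^2+xy$ on the unit disk is $(1+\sqrt2)/2$. We obtain the operator inequality
\begin{equation}
\sum_{l=1}^\nu B_l^\dagger B_l\le\kappa^2\nu+N_P,\qquad\kappa=\sqrt{\frac{1+\sqrt2}{2}}<1.1 .
\label{eq:transfer}
\end{equation}

Both sides commute with $N_P$, and the sector $N_P=0$ can be treated directly. For a unit vector $\xi$ in that sector,
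\[
\|B_l\xi\|^2=\sum_i\Big\|\sum_j(A_l)_{ij}f_j\xi\Big\|^2\le|A_l|^2=1 .
\]
In the other sectors $(\kappa^2-1)\nu<1\le N_P$ provided that $\nu\le4$. Therefore
\begin{equation}
\sum_{l=1}^\nu B_l^\dagger B_l\le\nu+2N_P\qquad(\nu\le4).
\label{eq:transfer2}
\end{equation}

We can now bound the rate. Let $V$ be the span of $E_0,\dots,E_{r-1}$. Compress $K$ to the states in which the excited group lies in $V$, and let $\Phi$ be an eigenvector with the lowest eigenvalue, $-\lambda$. Equation~(\ref{eq:rate}) gives $R\le n+\lambda$.

We apply Eq.~(\ref{eq:closest}) to the ground atoms, with $V$ as the auxiliary system and $\Phi$ scaled so that $\|v\|=1$. Put $v_{ai}=\langle g_a^\dagger g_iD|\Phi\rangle$. The linear map $z\mapsto\sum z_{ai}v_{ai}$ is a contraction. Its range lies in $V$ and is orthogonal to $v$, so its rank is $\nu\le r-1$. Its singular value decomposition reads
\[
v_{ai}=\sum_{l=1}^\nu\mu_l\,(A_l)_{ia}^*\,w_l,\qquad0\le\mu_l\le1,
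\]
with unit vectors $w_l$ and orthonormal matrices $A_l=PA_l(1-P)$. Here $P$ projects on the modes occupied in $D$. From now on $N_P$ and $B_l$ refer to the excited atoms. Since
\[
K(D\otimes v)=D\otimes N_Pv+\sum_{a,i}g_a^\dagger g_iD\otimes e_i^\dagger e_av,
\]
the scalar product of the eigenvalue equation with $D\otimes v$ gives
\begin{equation}
\lambda=-\langle v|N_P|v\rangle-\sum_l\mu_l\langle B_lv|w_l\rangle\le\sum_l\|B_lv\|-\langle v|N_P|v\rangle .
\end{equation}
Using $\|B_lv\|\le\kappa/2+\|B_lv\|^2/(2\kappa)$ and Eq.~(\ref{eq:transfer}), we get $\lambda\le\kappa\nu$. For $\nu\le4$ we use instead $\|B_lv\|\le(1+\|B_lv\|^2)/2$ and Eq.~(\ref{eq:transfer2}), and get $\lambda\le\nu$. Thus, for any numbers of fermions and modes,
\begin{align}
R&\le n+\kappa\,(r-1)&&\text{for every }r,\label{eq:fer}\\
R&\le n+r-1&&\text{for }r\le5 .\label{eq:fer5}
\end{align}

A different argument removes the condition on $r$ for dense samples. For operators on the space of $n$ fermions define
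\[
M(X)=\sum_{i,j}f_i^\dagger f_j\,X\,f_j^\dagger f_i ,
\]
where both indices run over all the modes. This map preserves positivity and is self-adjoint in the Hilbert--Schmidt product. In the spirit of the Motzkin--Straus theorem for graphs \cite{mot}, we maximize $\Tr XM(X)-(n-1)\Tr X^2$ over density matrices.

Let $X$ be a maximizer, $\mu$ the maximum, $F$ the projector on the range of $X$, and $Y=M(X)-(n-1)X$. Mixing $X$ with a small amount of any pure state shows that $Y\le\mu$. As $\Tr XY=\mu$, this implies $YF=\mu F$. Hence
\[
Y=\mu F+(1-F)M(X)(1-F)\ge\mu F .
\]
Now apply Eq.~(\ref{eq:closest}) to a purification of $F$, for which $\|v\|^2=\langle D|F|D\rangle>0$. Let $\Lambda$ project on the span of $D$ and its single excitations. Equation~(\ref{eq:closest}) gives $\Lambda F\Lambda\le\|v\|^2$, and so $F\Lambda F\le\|v\|^2$. The definition of $M$ gives $\langle D|Y|D\rangle=\Tr X\Lambda$. Therefore
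\[
\mu\|v\|^2\le\langle D|Y|D\rangle=\Tr(XF\Lambda F)\le\|v\|^2 ,
\]
and $\mu\le1$. By homogeneity, every $X\ge0$ satisfies
\begin{equation}
\Tr XM(X)\le(n-1)\Tr X^2+(\Tr X)^2 .
\label{eq:ms}
\end{equation}

Describe the excited group by its $d-m$ holes, with $h_i=e_i^\dagger$. Equation~(\ref{eq:rate}) becomes
\[
R=\sum_{k,l}s_ks_l\sum_{i,j}\langle G_k|g_i^\dagger g_j|G_l\rangle\langle E_k|h_i^\dagger h_j|E_l\rangle .
\]
We use the Cauchy--Schwarz inequality, and then Eq.~(\ref{eq:ms}) for $\sum s_k|G_k\rangle\langle G_k|$ and for $\sum s_k|E_k\rangle\langle E_k|$. This gives $R^2\le(n-1+\sigma)(d-m-1+\sigma)$, where $\sigma=(\sum s_k)^2\le r$. In particular,
\begin{equation}
R\le n-1+\Big(\sum_ks_k\Big)^2\le n+r-1\qquad(d\le N).
\label{eq:dense}
\end{equation}

The value $n+r-1$ is attained whenever $r\le\max(n,m)+1$. Place one atom in each of $N$ modes, so that the $e_i^\dagger g_i$ act as commuting spin raising operators. If $r\le n+1$, let $r$ atoms share one excitation symmetrically, and give the others definite internal states. The Schmidt rank is $r$. These $r$ atoms contribute $2(r-1)$ to the rate, and the remaining ground atoms contribute $n-r+1$. If $r\le m+1$, let $r$ atoms share $r-1$ excitations symmetrically. The contributions are then $r$ and $n-1$. In this range of $r$, Eq.~(\ref{eq:fer5}) therefore gives the exact maximum for $d\ge N$, and Eq.~(\ref{eq:dense}) gives it for $d=N$.

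\section{Examples}

We compare the two statistics for $n=m$. Consider first a superposition of two terms, as in \cite{s20}. The extreme rates are
\begin{equation}
R_{\min}^{\rm bosons}=2n-1-\sqrt{n^2+(n-1)^2},\qquad R_{\max}^{\rm fermions}=n+1,
\end{equation}
where the bosons occupy two modes. For a pair of atoms these values are $0$ and $2$, and the two statistics look like mirror images. This symmetry is lost in large samples. The relative rate $R/n$ of bosons can fall to $2-\sqrt2$, a reduction of $41\%$, while that of fermions cannot exceed $1+1/n$.

For fixed $r$ and $n\to\infty$, Eq.~(\ref{eq:hahn}) becomes the Laguerre recurrence in the variable $\lambda/n$. Then $R_r/n$ tends to the smallest zero of the Laguerre polynomial $L_r$, which behaves as $1.45/r$ for large $r$ \cite{sze}. A number of terms independent of $n$ thus reduces the bosonic rate by any prescribed factor. By Eq.~(\ref{eq:fer}), merely doubling the fermionic rate requires more than $0.9\,n$ terms. This is compatible with ordinary superradiance, since a Dicke state of atoms in different modes has $r=\binom Nn$.

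The weights of the superposition also matter. For equal Schmidt coefficients, Eq.~(\ref{eq:schmidt}) gives $R\ge n-r+1$. A large effect with few terms therefore requires unequal weights.

Finally, the two bosonic groups are equivalent to two spins ${\bf J}^g$ and ${\bf J}^e$ of length $j=n/2$. We have $K=n^2/2+2\,{\bf J}^g\cdot{\bf J}^e$, so $R=\langle{\bf J}^2\rangle$ for the total spin ${\bf J}$. Our bound remains valid when the mean spin is subtracted. To see this, put $s={\rm diag}(s_k)$ and, for $\alpha=x,y,z$,
\[
(C_\alpha)_{kl}=\sqrt{s_ks_l}\,\langle G_k|J^g_\alpha|G_l\rangle,\qquad
(C'_\alpha)_{kl}=\sqrt{s_ks_l}\,\langle E_l|J^e_\alpha|E_k\rangle .
\]
Then $\langle J^g_\alpha J^e_\alpha\rangle=\Tr C_\alpha C_\alpha'$ and $\langle J_\alpha\rangle^2=[\Tr s(C_\alpha+C_\alpha')]^2\le|C_\alpha+C_\alpha'|^2$. It follows that
\[
\sum_\alpha{\rm Var}(J_\alpha)\ge2j(j+1)-\sum_\alpha\big(|C_\alpha|^2+|C_\alpha'|^2\big).
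\]
Let $\Theta$ denote time reversal. The right-hand side is the average of $\langle{\bf J}^2\rangle$ in the two states $\sum s_kG_k\otimes\Theta G_k$ and $\sum s_k\Theta E_k\otimes E_k$, both of rank $r$. Using Eq.~(\ref{eq:bos}) and the concavity of the variance, we find
\begin{equation}
{\rm Var}(J_x)+{\rm Var}(J_y)+{\rm Var}(J_z)\ge R_r
\end{equation}
for every state of Schmidt number at most $r\le2j$. The optimal state (\ref{eq:opt}) has zero mean spin and gives equality. This is a tight criterion of the kind considered in \cite{liu}, without the restriction to Schmidt-correlated states of the explicit bound given there.

\section{Excluded states}

In \cite{s20} a state is called excluded when it vanishes upon (anti)symmetrization, so that it cannot be normalized. If $R=0$, this happens to the final state $S_+\Psi$, and the absorption is forbidden. For unentangled fermions this is Pauli's principle. For bosons it requires entanglement, and singlet states provide examples \cite{dic}. We now find the least entanglement needed by bosons in any number of modes.

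Write $\Psi=f(g^\dagger,e^\dagger)|0\rangle$, where the polynomial $f(x,y)$ is homogeneous of degree $n$ in $x\in\mathbb C^d$ and of degree $m$ in $y\in\mathbb C^d$. The Schmidt rank is the dimension of the space $U$ spanned by the polynomials $f(\cdot,y)$. The operator $S_+$ acts as $y\cdot\partial_x$, so $R=0$ is equivalent to
\begin{equation}
f(x+ty,y)=f(x,y)\qquad\text{for all }t .
\label{eq:shift}
\end{equation}

Choose $z$ and $w$ with $f(z,w)\ne0$, and put $x=az+bw$ and $y=a'z+b'w$. Taking $t=-b/b'$ in Eq.~(\ref{eq:shift}) gives
\begin{equation}
f(x,y)=(ab'-ba')^n\,h,\qquad h=f(z,a'z+b'w)/b'^{\,n}.
\label{eq:plane}
\end{equation}
The coefficient of $b^n$ is $(-a')^nh$ and must be a polynomial, so $h$ is a non-zero polynomial. In particular $m\ge n$. As $a'$ and $b'$ vary, the forms $(ab'-ba')^n$ span all the forms of degree $n$ in $(a,b)$. The restriction of $U$ to the plane of $z$ and $w$ therefore has dimension $n+1$. We conclude that exclusion requires
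\begin{equation}
m\ge n\qquad\text{and}\qquad r\ge n+1 .
\label{eq:thr}
\end{equation}

Suppose next that $r=n+1$. The restriction of $U$ to every such plane is then injective. For a vector $u$, the polynomial $f_u(x)=u\cdot\partial_yf(x,w)$ belongs to $U$. Differentiating Eq.~(\ref{eq:shift}) we find
\begin{equation}
f_u(x+tw)=f_u(x)-t\,u\cdot\partial_xf(x,w).
\label{eq:der}
\end{equation}
Let $u$ lie in the hyperplane $u\cdot\partial_xf(z,w)=0$. The restrictions of $f_u$ and $f(\cdot,w)$ are then $a^nf_u(z)$ and $a^nf(z,w)$. By injectivity $f_u$ is a multiple of $f(\cdot,w)$, and so it is invariant under $x\to x+tw$. Equation~(\ref{eq:der}) now gives $u\cdot\partial_xf(x,w)=0$ for all $x$. Since this holds for a whole hyperplane of vectors $u$, we have $f(\cdot,w)=\ell_w^{\,n}$ for a linear form $\ell_w$.

By Eq.~(\ref{eq:shift}), $\ell_w(w)=0$. The vectors $w$ with $f(\cdot,w)\neq0$ form a non-empty open set, which cannot be covered by finitely many hyperplanes. Hence there are infinitely many pairwise non-proportional forms $\ell_w$.

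If three of them were linearly independent, we could extend them to a set of $n+2$ pairwise non-proportional ones. For any member $\ell$ of this set there would be two others whose span does not contain $\ell$. Choose a directional derivative that annihilates these two but not $\ell$. For each of the remaining $n-1$ forms, choose a derivative that annihilates it but not $\ell$. The product of these $n$ derivatives annihilates all the $n$th powers except $\ell^n$. The $n+2$ powers would then be independent, contradicting $\dim U=n+1$.

All the $\ell_w$ therefore lie in a two-dimensional space. After a unitary change of modes, $f$ depends on $x$ only through $x_1$ and $x_2$. Taking $t=-x_2/y_2$ in Eq.~(\ref{eq:shift}) and arguing as for Eq.~(\ref{eq:plane}), we arrive at
\begin{equation}
|\Psi\rangle=\big(g_1^\dagger e_2^\dagger-g_2^\dagger e_1^\dagger\big)^n\,h(e^\dagger)\,|0\rangle ,
\label{eq:dark}
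\end{equation}
where $h$ is a non-zero homogeneous polynomial of degree $m-n$ in any of the modes.

Conversely, every state (\ref{eq:dark}) satisfies Eq.~(\ref{eq:shift}). Its ground atoms occupy two modes, so its rank is at most $n+1$, and by Eq.~(\ref{eq:thr}) it is exactly $n+1$. The states of least Schmidt rank that exclude absorption are thus precisely those made of $n$ identical singlet pairs and $m-n$ further excited atoms created in an arbitrary state.

\section{Conclusions}

Although the absorption rate depends on the overlaps in many different ways, the joint effects of entanglement and symmetrization obey simple general limits. For fermions, the gain over independent atoms is at most proportional to $r-1$, with a constant that does not depend on the numbers of atoms and modes. For bosons, a fixed $r$ can suppress a finite fraction of the rate of an arbitrarily large sample, but complete exclusion needs more terms than there are ground atoms. A measured rate outside these limits would give a lower bound on the Schmidt number.

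Two points remain open. For fermions with $r>5$ and $d>N$, we have only shown that the best coefficient of $r-1$ lies between $1$ and $\kappa<1.1$. For bosons in more than two modes, we have determined the threshold of exclusion, but we have not proved that $R_r$ is still the minimum rate for $1<r\le n$.

\begin{thebibliography}{99}
\bibitem{dic} R. H. Dicke, Phys. Rev. {\bf 93}, 99 (1954).
\bibitem{dam} F. Damanet, D. Braun and J. Martin, Cooperative spontaneous emission from indistinguishable atoms in arbitrary motional quantum states, arXiv:1606.05102.
\bibitem{s13} P. Sancho, Absorption properties of identical atoms, arXiv:1307.8274.
\bibitem{s18} P. Sancho, Entanglement in absorption processes, arXiv:1811.09084.
\bibitem{s20} P. Sancho, Joint effects of entanglement and symmetrization: physical properties and exclusion, arXiv:2007.06982.
\bibitem{s22} P. Sancho, Revisiting entanglement-induced exclusion, arXiv:2201.08075.
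\bibitem{gie} G. Giedke, M. M. Wolf, O. Kr\"uger, R. F. Werner and J. I. Cirac, Phys. Rev. Lett. {\bf 91}, 107901 (2003).
\bibitem{ade} G. Adesso, Optimality of Gaussian entanglement of formation, arXiv:2608.01909.
\bibitem{liu} S. Liu, M. Fadel, Q. He, M. Huber and G. Vitagliano, Bounding entanglement dimensionality from the covariance matrix, arXiv:2208.04909.
\bibitem{du} S. Du, S. Liu, M. Fadel, G. Vitagliano and Q. He, Uncertainty relations between quantum Fisher information and entanglement monotones, arXiv:2501.14595.
\bibitem{ter} B. M. Terhal and P. Horodecki, Phys. Rev. A {\bf 61}, 040301 (2000).
\bibitem{bha} R. Bhatia, {\it Matrix Analysis} (Springer, New York, 1997).
\bibitem{abr} L. D. Abreu, Isospectral majorization and isoperimetric inequalities for coherent states on the Bloch sphere, arXiv:2608.12248.
\bibitem{koe} R. Koekoek, P. A. Lesky and R. F. Swarttouw, {\it Hypergeometric Orthogonal Polynomials and Their $q$-Analogues} (Springer, Berlin, 2010).
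\bibitem{kut} W. Kutzelnigg and V. H. Smith, J. Chem. Phys. {\bf 41}, 896 (1964).
\bibitem{jer} F. G. Jeronimo, P. Wu and H. Xu, Optimal quantum de Finetti theorems via argmax rounding, arXiv:2608.02590.
\bibitem{tho} D. J. Thouless, Nucl. Phys. {\bf 21}, 225 (1960).
\bibitem{mot} T. S. Motzkin and E. G. Straus, Canad. J. Math. {\bf 17}, 533 (1965).
\bibitem{sze} G. Szeg\H{o}, {\it Orthogonal Polynomials} (American Mathematical Society, Providence, 1975).
\end{thebibliography}

\end{document}
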